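\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\X}{\mathcal X}
\newcommand{\PP}{\mathcal P}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\Delta t}
\newcommand{\dx}{\Delta x}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\title[Error bounds for Isaacs equations]{Error bounds for monotone schemes for degenerate Isaacs equations with separated controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove error bounds for general monotone schemes for second order Isaacs equations whose Hamiltonian is the sum of a convex and a concave part. Both players may control the diffusion, any degeneracy is allowed, and the exponents do not depend on the dimension. Monotone finite difference methods converge with rate $1/4$. If the diffusion coefficients are independent of the state and take finitely many values, the error is $O(\dx^{1/2}|\log\dx|^{1/4})$, which is optimal up to the logarithm. We also treat splitting and piecewise constant controls.
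\end{abstract}

\maketitle

\section{Introduction}

We study how fast monotone schemes converge for a class of second order equations which are neither convex nor uniformly parabolic:
\begin{equation}\label{E}
u_t=F(x,Du,D^2u)\quad\text{in }(0,T]\times\R^N,\qquad u(0,\cdot)=u_0 ,
\end{equation}
where
\begin{gather*}
F=F_1+F_2,\qquad F_1=\sup_{\alpha\in\A_1}\LL^\alpha,\qquad F_2=\inf_{\alpha\in\A_2}\LL^\alpha,\\
\LL^\alpha(x,p,X)=\tr[a^\alpha(x)X]+b^\alpha(x)\cdot p+f^\alpha(x).
\end{gather*}
The matrices $a^\alpha$ are only positive semidefinite. This is the Isaacs equation of a zero-sum stochastic differential game \cite{FS} with \emph{separated controls}: each player contributes a noise, a drift and a running payoff. When $F_2=0$ it is a Bellman equation.

The schemes are written abstractly as
\begin{equation}\label{S}
\mathcal S_h[u_h](t,x)=0\quad\text{for }(t,x)\in\G_h,\ t>0,\qquad u_h(0,\cdot)=u_0 .
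\end{equation}
The grid $\G_h$ consists of the points $(t,x)$ with $t\in\dt\,\Z\cap[0,T]$ and $x$ in a set $\Gamma_h\subset\R^N$. The function $\mathcal S_h[v](t,\cdot)$ depends only on $v(t,\cdot)$ and $v(t-\dt,\cdot)$.

Monotone, stable and consistent schemes converge by the theorem of Barles and Souganidis \cite{BS}. For first order equations, rates go back to Crandall and Lions \cite{CL} and need no convexity. The first rates for second order equations are due to Krylov \cite{Kr97,Kr00}, who mollified solutions of the Bellman equation and applied Jensen's inequality. Barles and Jakobsen \cite{BJ} treated general monotone schemes. For finite differences they obtained the exponent $1/2$ on one side and $1/5$ on the other. The exponent $1/2$ holds on both sides for schemes with special structure \cite{DK,Kr05}, and piecewise constant controls converge with exponent $1/4$ \cite{JPR}. All these second order results rest on convexity.

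For nonconvex equations, rates have been published in one space dimension \cite{J04}, for problems of obstacle type \cite{J06,BMZ}, and for nonlocal equations of order less than two \cite{BCJ}. Under uniform ellipticity, Caffarelli and Souganidis \cite{CS} obtained an algebraic rate, later extended to parabolic equations \cite{Tu,Kr14}. That exponent comes from regularity theory and depends on the dimension and on the ellipticity constants. None of these results covers \eqref{E}. The introduction of \cite{BCJ} discusses the difficulty of the degenerate case.

Our main result, Theorem~\ref{main}, is a two-sided error bound for every monotone and consistent scheme \eqref{S}. It and the method behind it give the following errors for Lipschitz data, in every dimension.
\begin{itemize}
\item Finite difference methods of Kushner or Bonnans--Zidani type have error $O((\dx^2+\dt)^{1/8})$, that is, rate $1/4$ in $\dx$. For $F_2=0$ this improves the rate $1/5$ of \cite{BJ}.
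\item If the diffusion coefficients do not depend on $x$, the rate in $\dx$ is $1/3$. If they also take finitely many values, the error is $O(\dx^{1/2}|\log\dx|^{1/4})$. The exponent $1/2$ is optimal even for linear equations.
\item Splitting $F$ into $F_1$ and $F_2$ gives the error $O(\dt^{1/2})$, and piecewise constant controls give $O(\dt^{1/4})$.
\end{itemize}

In place of convexity we use a commutation inequality. With frozen coefficients, letting the maximizer move after the minimizer can only increase the value. So on a time block of length $\tau$ the solution lies between the two values obtained when the players move one after the other. Iterated over many blocks, these two orders differ by half a block only, which costs $\sqrt\tau$. Inside a block we are left with two one-player problems.

Time shifts of this kind are classical in the existence theory for deterministic games with separated dynamics \cite{VL,Fr}. We also use Krylov's mollification argument, the Lasry--Lions regularization \cite{LL}, and the completion of a martingale by a Gaussian variable, familiar from martingale central limit theorems \cite{Bo}. Sums of convex and concave operators also appear in elliptic regularity theory \cite{Co}.

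The separated structure is essential to our proofs, and we claim nothing for general Isaacs equations. We do not claim that the exponents $1/4$ and $1/3$ are sharp. Unlike \cite{BJ}, we consider only one-step schemes, and equations with time-independent coefficients and no zeroth order term.

We write $|\phi|_0$ for the supremum norm, $|\phi|_1$ for $|\phi|_0$ plus the Lipschitz constant, and $\osc\phi=\sup\phi-\inf\phi$. The space of bounded uniformly continuous functions on $\R^N$ is $\X$. Mollification at scale $\eps$ uses a fixed smooth kernel, even in $x$, rescaled to have support in $\{0<t<\eps^2,\ |x|<\eps\}$; it averages over later times.

Section~\ref{Alt} introduces the alternating scheme with which all other approximations are compared. Section~\ref{Main} contains the main theorem. Finite differences are treated in Section~\ref{FD}, and splitting and piecewise constant controls in Section~\ref{Semi}.

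\section{Comparison with an alternating scheme}\label{Alt}

The following assumption is in force throughout.

\medskip
\noindent\textbf{(A1)} For $\alpha\in\A_1\cup\A_2$ we have $a^\alpha=\frac12\sigma^\alpha\sigma^{\alpha T}$, and
\[
|u_0|_1+|\sigma^\alpha|_1+|b^\alpha|_1+|f^\alpha|_1\le K .
\]

It is standard (see \cite{JK} and the appendix of \cite{BJ}) that \eqref{E} then has a unique bounded viscosity solution $u$, that the comparison principle holds, and that $|u(t,x)-u(s,y)|\le C(|x-y|+|t-s|^{1/2})$. Passing to dense subfamilies of coefficients, we may take $\A_1$ and $\A_2$ countable.

We use a small parameter $\eta$ and two time scales $\delta$ and $\tau=n\delta$, $n\in\mathbb N$, with
\begin{equation}\label{scales}
\eta^2\le\tau\le2\eta^2,\qquad \tfrac12\eta^4\le\delta\le2\eta^4 .
\end{equation}
Unless stated otherwise, constants $C$ depend only on $K$, $T$ and $N$, and $\eta$ is small in terms of these.

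Call an operator on $\X$ \emph{invariant} if it is monotone and commutes with translations and with the addition of constants. Such an operator is a contraction in $|\cdot|_0$ and does not increase oscillation. A \emph{move} is an operator
\[
P\phi(x)=\E[\phi(x+X)+R],
\]
where $X$ is a random vector and $R$ a random number. An operator is of \emph{max-type} (\emph{min-type}) if it is the pointwise supremum (infimum) of a family of moves.

Any two moves commute. If $P$ is a move of a max-type operator $A$ and $P'$ is a move of a min-type operator $B$, then $PB\phi\le PP'\phi=P'P\phi\le P'A\phi$. Hence
\begin{equation}\label{comm}
AB\le BA\qquad\text{for $A$ of max-type and $B$ of min-type.}
\end{equation}

Let $Q_\lambda\psi(x)=\inf_y\{\psi(y)+\lambda|x-y|^2\}$. We write $\phi\preceq_\lambda\psi$ if $\phi\le Q_\lambda\psi$ on the domain of $\phi$, that is,
\[
\phi(x)-\psi(y)\le\lambda|x-y|^2\quad\text{for all }x,y .
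\]
Invariant operators preserve this relation. If $1/\lambda=1/\lambda'+1/\lambda''$, then $Q_\lambda=Q_{\lambda'}Q_{\lambda''}$. So relations can be \emph{composed}: $\phi\preceq_{\lambda'}\chi\preceq_{\lambda''}\psi$ implies $\phi\preceq_\lambda\psi$. They can also be \emph{split}: the converse holds with $\chi=Q_{\lambda''}\psi$.

We now freeze the coefficients at a point $z$. For a progressively measurable control $\alpha_s$ and a Brownian motion $W$, consider the move
\[
X^z=\int_0^t\sigma^{\alpha_s}(z)\,dW_s+\int_0^tb^{\alpha_s}(z)\,ds,\qquad R^z=\int_0^tf^{\alpha_s}(z)\,ds .
\]
Let $S_1^z(t)$ be the supremum of these moves over $\A_1$-valued controls, and $S_2^z(t)$ the infimum over $\A_2$-valued controls. Both are semigroups, by dynamic programming \cite{Kr80}. We write $G^{z,\alpha}(t)$ for the move of the constant control $\alpha$.

A \emph{step of duration} $t\le1$ is a family $(A^z)_{z\in\R^N}$ of operators of one type whose moves $(X^z,R^z)$ are indexed by a set independent of $z$. We require that, for each index, they can be coupled so that
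\begin{equation}\label{step}
\begin{gathered}
|\E X^z|+\E|X^z|^2+|\E R^z|\le Ct,\\
|\E(X^z-X^{z'})|+|\E(R^z-R^{z'})|\le Ct|z-z'|,\\
\E|X^z-X^{z'}|^2\le Ct|z-z'|\,(|z-z'|+\eta).
\end{gathered}
\end{equation}
By (A1), $S_1^z(t)$ and $S_2^z(t)$ are steps. For a step, or a product $A^z=A'^zA''^z$ of two steps, we define an operator on $\X$ by
\[
\hat A\phi(x)=A^x\phi(x).
\]
With $S_i^z=S_i^z(\tau)$, the two \emph{alternating schemes} are
\[
Z_k=(\hat S_2\hat S_1)^ku_0,\qquad Z_k'=(\hat S_1\hat S_2)^ku_0,\qquad 0\le k\tau\le T .
\]
They are bounded by a constant $C$. The main result of this section reduces error bounds to an inequality with constant coefficients on a single block.

\begin{theorem}\label{crit}
(a) We have $|Z_k-Z'_k|_0\le C\eta$.

(b) Let $\PP$ and $\PP^z$, $z\in\R^N$, be operators on $\X$. Suppose that, whenever $\lambda\ge1/\eta$ and $\phi\preceq_\lambda\psi$,
\begin{equation}\label{freeze}
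\PP\phi(x)-\PP^z\psi(y)\le(1+C\tau)\lambda|x-y|^2+C\tau\lambda(|y-z|^2+\eta^2)
\end{equation}
for all $x,y,z$, and that, if in addition $\osc\phi,\osc\psi\le\lambda$,
\begin{equation}\label{block}
\PP^z\phi\preceq_{(1+C\tau)\lambda}S_2^zS_1^z\psi+C\lambda\eta^4 .
\end{equation}
Then $\PP^ku_0\le Z_k+C\eta$.
\end{theorem}

The proof uses three lemmas. The first explains how local errors add up.

\begin{lemma}\label{acc}
Let $\phi_k,\psi_k$, $0\le kt\le T$, be functions with $\phi_0=\psi_0=u_0$ on their domains. Suppose that for all $\lambda\ge1/\eta$ and $c\in\R$,
\[
\phi_k\preceq_\lambda\psi_k+c\quad\Longrightarrow\quad\phi_{k+1}\preceq_{(1+Ct)\lambda}\psi_{k+1}+c+Ct\lambda\eta^2 .
\]
Then $\phi_k\preceq_{C/\eta}\psi_k+C\eta$. In particular $\phi_k\le\psi_k+C\eta$.
\end{lemma}

\begin{proof}
Start from $u_0\preceq_{1/\eta}u_0+K^2\eta$ and iterate. The parameter $\lambda$ stays below $e^{CT}/\eta$.
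\end{proof}

\begin{lemma}\label{couple}
Let $A$ be a step, or a product of two steps, of total duration $t$. Let $\lambda\ge1/\eta$, $\kappa\ge0$, and suppose that $\phi(x)-\psi(y)\le\lambda|x-y|^2+\kappa|y-z|^2$ for all $x,y$. Then for all $x,y,z_1,z_2$,
\begin{align*}
A^{z_1}\phi(x)-A^{z_2}\psi(y)\le{}&(1+Ct)\big(\lambda|x-y|^2+\kappa|y-z|^2\big)\\
&+Ct\big(\lambda|z_1-z_2|^2+\lambda\eta^2+\kappa\big).
\end{align*}
\end{lemma}

\begin{proof}
For a step, it suffices to compare moves with the same index. With $r=|z_1-z_2|$, \eqref{step} gives
\begin{align*}
\E|x-y+X^{z_1}-X^{z_2}|^2&\le(1+Ct)|x-y|^2+Ct(r^2+\eta^2),\\
\E|y-z+X^{z_2}|^2&\le(1+Ct)|y-z|^2+Ct .
\end{align*}
The rewards differ by at most $Ctr\le Ct\lambda(r^2+\eta^2)$. For a product, apply this twice with the same $z_1,z_2$.
\end{proof}

\begin{lemma}\label{word}
Let $A_1,\dots,A_m$ be as in Lemma~\ref{couple}, with durations $t_j$ of sum at most $2\tau$. Then $\PP=\hat A_m\cdots\hat A_1$ and $\PP^z=A_m^z\cdots A_1^z$ satisfy \eqref{freeze}. Moreover, if $\lambda\ge1/\eta$ and $\phi\preceq_\lambda\psi$, then
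\begin{equation}\label{unfreeze}
\PP^z\phi(x)-\PP\psi(y)\le(1+C\tau)\lambda|x-y|^2+C\tau\lambda(|x-z|^2+\eta^2).
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{couple} successively with $z_1=x$ and $z_2=z$, and use $|x-z|^2\le2|x-y|^2+2|y-z|^2$. Starting from $\lambda_0=\lambda$ and $\kappa_0=0$, the parameters become
\[
\lambda_j=(1+Ct_j)\lambda_{j-1},\qquad\kappa_j=(1+Ct_j)\kappa_{j-1}+Ct_j\lambda_{j-1}.
\]
Hence $\lambda_j\le(1+C\tau)\lambda$ and $\kappa_j\le C\tau\lambda$. The additive constants sum to at most $C\tau\lambda(\eta^2+\tau)$. This proves \eqref{freeze}. For \eqref{unfreeze}, apply \eqref{freeze} to the operators $g\mapsto-A^z_j(-g)$ and the relation $-\psi\preceq_\lambda-\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
(a) Take $\kappa=0$, $z_1=x$, $z_2=y$ in Lemma~\ref{couple}. Then Lemma~\ref{acc} applies with $\phi_k=\psi_k=Z'_k$, so that
\[
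|Z'_k(x)-Z'_k(y)|\le C|x-y|^2/\eta+C\eta .
\]
By \eqref{step}, any $\phi$ with this property satisfies $|\hat S_i\phi-\phi|_0\le C\eta$, and then $\hat S_i\phi$ has the property too. Since
\[
Z_k=\hat S_2(\hat S_1\hat S_2)^{k-1}\hat S_1u_0,\qquad Z'_k=\hat S_1\hat S_2Z'_{k-1},
\]
and the $\hat S_i$ are contractions, both $Z_k$ and $Z_k'$ are within $C\eta$ of $\hat S_2Z'_{k-1}$.

(b) Let $\phi\preceq_\lambda\psi$ with $\osc\psi\le\lambda$. Split this as $\phi\preceq_{3\lambda}\psi_1\preceq_{3\lambda}\psi_2\preceq_{3\lambda}\psi$, where $\psi_2=Q_{3\lambda}\psi$ and $\psi_1=Q_{3\lambda}\psi_2$. Given $x,y$, let $x_1,x_2$ divide the segment from $x$ to $y$ into three equal parts, and take $z=x$. By \eqref{freeze}, \eqref{block} and \eqref{unfreeze} respectively, each of
\[
\PP\phi(x)-\PP^z\psi_1(x_1),\quad \PP^z\psi_1(x_1)-S_2^zS_1^z\psi_2(x_2),\quad S_2^zS_1^z\psi_2(x_2)-\hat S_2\hat S_1\psi(y)
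\]
is at most $\frac13(1+C\tau)\lambda|x-y|^2+C\tau\lambda\eta^2$. Add the three inequalities and apply Lemma~\ref{acc}, noting that $\osc Z_k\le1/\eta$.
\end{proof}

\begin{remark}\label{sym}
The function $-u$ solves an equation of the form \eqref{E} with the two players exchanged, and the corresponding $Z_k$ is $-Z'_k$. So an upper bound in terms of $Z_k$, proved for all equations of this form, gives a lower bound in terms of $Z_k'$.
\end{remark}

\section{Convergence rate for the Isaacs equation}\label{Main}

We make two assumptions on the scheme \eqref{S}.

\medskip
\noindent\textbf{(S1) (Monotonicity)} If $v,w$ are bounded, $v(t-\dt,\cdot)\le w(t-\dt,\cdot)$ and $\mathcal S_h[v](t,\cdot)\le\mathcal S_h[w](t,\cdot)$, then $v(t,\cdot)\le w(t,\cdot)$.

\medskip
\noindent\textbf{(S2) (Consistency)} There is a function $E(h,\eps)\ge0$ with the following property. If $\lambda\ge1$, $0<\eps\le1$, and $\phi$ is smooth and bounded on $[t-\dt,t]\times\R^N$ with
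\begin{equation}\label{class}
|\partial_t^jD^l\phi|\le\lambda\,\eps^{-(2j+l-2)^+}\quad\text{for }1\le2j+l\le4,
\end{equation}
then $|\mathcal S_h[\phi]-\phi_t+F(x,D\phi,D^2\phi)|\le\lambda E(h,\eps)$ at the grid points of time $t$.

\begin{theorem}\label{main}
Assume (A1), (S1) and (S2), and let $u_h$ be a bounded solution of \eqref{S}. There are $C,\eta_0>0$, depending only on $K$, $T$ and $N$, such that
\[
|u-u_h|\le C\big(\eps^{1/3}+E(h,\eps)^{1/2}+\dt^{1/4}\big)\quad\text{in }\G_h
\]
for every $\eps>0$ for which the sum in parentheses is at most $\eta_0$.
\end{theorem}

\begin{remark}
Only the equation has to be separated. No structure is required of the scheme, and no regularity of $u_h$.
\end{remark}

Let $\eta$ be the sum in parentheses, so that $\eps\le\eta^3$, $E\le\eta^2$ and $\dt\le\eta^4$. Choose $\delta$ and $\tau$ as in \eqref{scales}, with $\delta$ a multiple of $\dt$. By (S1) and (S2), $U=u_h$ has the following property.

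\medskip
\noindent\textbf{(C)} Let $t<t'$ be grid times, and let $\Phi$ be smooth and bounded on $[t,t']\times\R^N$ and satisfy \eqref{class}. If $\Phi_t-F(x,D\Phi,D^2\Phi)\ge\lambda\eta^2$ and $U(t,\cdot)\le\Phi(t,\cdot)$, then $U(t',\cdot)\le\Phi(t',\cdot)$.
\medskip

By the comparison principle, $U=u$ has it too.

We compare $U$ with a game in which the minimizer commits to a constant control on each interval of length $\delta$. Put
\[
B^z=\inf_{\beta\in\A_2}G^{z,\beta}(\delta),\qquad J^z=B^zS_1^z(\delta),\qquad V_j=\hat J^{\,j}u_0 .
\]
Then $B$ is a step, $J$ is a product of two steps, and $|V_j|_0\le C$.

\begin{proposition}\label{UV}
If $U$ has property (C) and $U(0,\cdot)=u_0$, then $U(j\delta,\cdot)\le V_j+C\eta$.
\end{proposition}

\begin{proposition}\label{VZ}
We have $V_{kn}\le Z_k+C\eta$.
\end{proposition}

Both propositions are proved at the end of this section.

\begin{proof}[Proof of Theorem~\ref{main}]
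The two propositions give $U(k\tau,\cdot)\le Z_k+C\eta$ for $U=u_h$ and for $U=u$. By Remark~\ref{sym}, $U(k\tau,\cdot)\ge Z'_k-C\eta$. Theorem~\ref{crit}(a) now yields $|u-u_h|\le C\eta$ at the times $k\tau$.

For $k\tau\le t<(k+1)\tau$, let $g$ be the mollification of $u(k\tau,\cdot)$ in $x$ at scale $\eta$. Apply (C) and its mirror image to the functions $g\pm C(\eta+(t-k\tau)/\eta)$. This gives $|u_h(t,\cdot)-u(k\tau,\cdot)|\le C\eta$, and the time regularity of $u$ finishes the proof.
\end{proof}

For $U=u$ one may take $\eps=\eta^3$ and any $\delta,\tau$ satisfying \eqref{scales}. We record that
\begin{equation}\label{uZ}
|u(k\tau,\cdot)-Z_k|_0+|u(k\tau,\cdot)-Z'_k|_0\le C\eta .
\end{equation}

The test functions for Proposition~\ref{UV} come from the next lemma. Its point is that we gain two-sided second derivative bounds without increasing $\lambda$, because $\frac14+\frac14+\frac12=1$.

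\begin{lemma}\label{reg}
Let $A(s)$, $s\ge0$, be a semigroup of invariant operators which preserve lower bounds $D^2g\ge-cI$ and satisfy
\[
|A(s)g-g|_0\le Cs(1+|Dg|_0+|D^2g|_0).
\]
Let $\phi\preceq_\lambda\psi$, with $\lambda\ge1$ and $\osc\psi\le\lambda$. Then there are $\psi_0\in\X$ and a function $w(s)=w(s,\cdot)$, $s\ge0$, such that
\begin{enumerate}
\item[(i)] $\phi\preceq_{4\lambda}w(0)$, \ $w(s)\preceq_{4\lambda}A(s)\psi_0$ \ and \ $\psi_0\preceq_{2\lambda}\psi$;
\item[(ii)] $\osc w(s)\le\lambda$ and $|w_s|+|Dw|+|D^2w|\le C\lambda$;
\item[(iii)] $A(r)w(s)\le w(s+r)$ for $r,s\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\psi_0=-Q_{2\lambda}(-Q_\lambda\psi)$ and $w(s)=Q_{4\lambda}A(s)\psi_0$. By definition $Q_\lambda\psi\preceq_{2\lambda}\psi_0$, so $\phi\le Q_{2\lambda}\psi_0=Q_{4\lambda}w(0)$. The inequality $|x-y'|^2\le2|x-y|^2+2|y-y'|^2$ gives $\psi_0\preceq_{2\lambda}\psi$. This proves (i).

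Recall from \cite{LL} that $D^2Q_cg\le2cI$ always, and that $D^2Q_cg\ge-2cI$ if $D^2g\ge-cI$. Applied to $g=-Q_\lambda\psi$ with $c=2\lambda$, this gives $|D^2\psi_0|\le C\lambda$ and $D^2\psi_0\ge-4\lambda I$. Applied to $g=A(s)\psi_0$ with $c=4\lambda$, it gives $|D^2w|\le C\lambda$. The oscillations of $\psi_0$ and $w(s)$ are at most $\lambda$, so their gradients are at most $C\lambda$. The bound on $w_s$ follows from $|A(r)\psi_0-\psi_0|_0\le C\lambda r$ and the contraction property.

Finally, $A(r)Q_{4\lambda}\le Q_{4\lambda}A(r)$ by invariance, which is (iii).
\end{proof}

The semigroup $S_1^z(s)$ satisfies the hypotheses, since max-type operators preserve semiconvexity.

\begin{proof}[Proof of Proposition~\ref{UV}]
Let $t$ be a grid time, and suppose that $U(t,\cdot)\preceq_\lambda\psi$, where $\lambda\ge1/\eta$ and $\osc\psi\le\lambda$. By Lemma~\ref{acc} it is enough to show that
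\begin{equation}\label{goal}
U(t+\delta,\cdot)\preceq_{(1+C\delta)\lambda}\hat J\psi+C\delta\lambda\eta^2 .
\end{equation}
Fix a point $z$ in the domain of $U(t,\cdot)$, a control $\beta\in\A_2$ and a vector $e\in\R^N$.

1. Take $\psi_0$ and $w$ from Lemma~\ref{reg} with $A(s)=S_1^z(s)$, and put $v(s)=G^{z,\beta}(s)w(s)$. Then $|v_s|+|Dv|+|D^2v|\le C\lambda$. By (iii), and since moves commute,
\[
v(s+r)\ge G^{z,\beta}(r)G^{z,\alpha}(r)v(s)\quad\text{for all }\alpha\in\A_1 .
\]
The mollification $v_\eps$ of $v$ at scale $\eps$ satisfies the same inequalities. Differentiating at $r=0$, we get
\[
\partial_sv_\eps\ge(F_1+\LL^\beta)(z,Dv_\eps,D^2v_\eps)\ge F(z,Dv_\eps,D^2v_\eps).
\]
Moreover $|v_\eps-v|\le C\lambda\eps^2$, and $v_\eps$ satisfies \eqref{class} with $C\lambda$ in place of $\lambda$.

2. To return to variable coefficients, let
\[
\chi(x)=\Big(\eta^4+\frac{|x-z|^2}{1+|x-z|^2}\Big)^{1/2}.
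\]
Then $\chi(z)=\eta^2$, $\min(|x-z|,1)\le2\chi(x)$, and $|D^l\chi|\le C\eta^{2-2l}$ for $1\le l\le4$. For $0\le s\le\delta$ define
\[
\Phi(t+s,x)=v_\eps(s,x+e)+4\lambda|e|^2+C_1\lambda\eps^2+C_1\lambda s\chi(x)+C_2\lambda\eta^2s .
\]
For $C_1$ large, Lemma~\ref{reg}(i) gives $U(t,\cdot)\le\Phi(t,\cdot)$. If $C_2\eta^2\le1$, then $\Phi$ satisfies \eqref{class} with $C_3\lambda$ in place of $\lambda$, where $C_3$ does not depend on $C_2$. By (A1) and Step 1,
\[
\Phi_t-F(x,D\Phi,D^2\Phi)\ge C_1\lambda\chi+C_2\lambda\eta^2-C\lambda\chi-CC_1\lambda\delta\eta^{-2}.
\]
Choosing first $C_1$ and then $C_2$ large makes this at least $C_3\lambda\eta^2$. Property (C) and $\eps^2\le2\delta\eta^2$ now give
\[
U(t+\delta,z)\le v(\delta,z+e)+4\lambda|e|^2+C\delta\lambda\eta^2 .
\]

3. By Lemma~\ref{reg}(i), $v(\delta)\preceq_{4\lambda}G^{z,\beta}(\delta)S_1^z(\delta)\psi_0$. Since $e$ and $\beta$ are arbitrary,
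\[
U(t+\delta,z)\le J^z\psi_0(x')+2\lambda|z-x'|^2+C\delta\lambda\eta^2\quad\text{for all }x'.
\]
Lemma~\ref{couple}, applied to $\psi_0\preceq_{2\lambda}\psi$ with $\kappa=0$, gives
\[
J^z\psi_0(x')\le J^y\psi(y)+2(1+C\delta)\lambda|x'-y|^2+C\delta\lambda(|z-y|^2+\eta^2).
\]
The choice $x'=(z+y)/2$ proves \eqref{goal}.
\end{proof}

For Proposition~\ref{VZ} we show that constant controls can imitate an arbitrary control. The price is a Gaussian perturbation of variance $O(\delta)$, and it is paid only once however many steps are taken.

\begin{lemma}\label{buffer}
For each $z$ there is a max-type operator $M$, whose moves satisfy $|\E X|+\E|X|^2+|\E R|\le C\delta$, such that
\[
MB^z\le S_2^z(\delta)M .
\]
\end{lemma}

\begin{proof}
We drop $z$. For a finite measure $\nu$ on $\A_2$, put $(\Sigma_\nu,b_\nu,f_\nu)=\int(2a^\alpha,b^\alpha,f^\alpha)\,d\nu(\alpha)$. Let $m$ be the number of components of $(a^\alpha,b^\alpha,f^\alpha,1)$. Choose $\Lambda$ so that $\Lambda\delta I-\Sigma_\nu\ge\delta I$ whenever $\nu$ has mass at most $m\delta$. For $\nu$ of mass $(m-1)\delta$, let $M_\nu$ be the move in which $X$ is Gaussian with mean $-b_\nu$ and covariance $\Lambda\delta I-\Sigma_\nu$, and $R=-f_\nu$. Define $M=\sup_\nu M_\nu$.

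Fix such a $\nu$ and an $\A_2$-valued control. Let $\pi_s$ be the occupation measure of the control on $[0,s]$, let $\pi=\pi_\delta$, and let $Y_s=\int_0^s\sigma^{\alpha_r}dW_r$. By Carath\'eodory's theorem, $\nu+\pi$ has the same mass and the same $(\Sigma,b,f)$ as a measure with at most $m$ atoms. One of these atoms, $\beta$ say, has mass at least $\delta$. Removing mass $\delta$ from it leaves a measure $\nu'$ of mass $(m-1)\delta$.

Let $\gamma_s$ be the centered Gaussian density with covariance $\Lambda\delta I-\Sigma_\nu-\Sigma_{\pi_s}$. Comparing means, covariances and rewards, we obtain for each sample point
\begin{align*}
M\phi(x+Y_\delta+b_\pi)+f_\pi&\ge M_{\nu'}\phi(x+Y_\delta+b_\pi)+f_\pi\\
&=(\gamma_\delta*G^\beta(\delta)\phi)(x+Y_\delta-b_\nu)-f_\nu\\
&\ge(\gamma_\delta*B\phi)(x+Y_\delta-b_\nu)-f_\nu .
\end{align*}
The quadratic variation of $Y$ is $\Sigma_{\pi_s}$. So by It\^o's formula, $(\gamma_s*B\phi)(x+Y_s-b_\nu)$ is a bounded martingale, and the last line has expectation $M_\nu B\phi(x)$. Take the infimum over controls and then the supremum over $\nu$.
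\end{proof}

\begin{proof}[Proof of Proposition~\ref{VZ}]
We apply Theorem~\ref{crit}(b) to $\PP=\hat J^{\,n}$ and $\PP^z=(J^z)^n$. Lemma~\ref{word} gives \eqref{freeze}. To check \eqref{block}, fix $z$ and drop it from the notation. By \eqref{comm} and Lemma~\ref{buffer},
\begin{equation}\label{sort}
MJ^n=M\big(BS_1(\delta)\big)^n\le MB^nS_1(\tau)\le S_2(\tau)MS_1(\tau).
\end{equation}
Averaging over the moves of $M$ shows that $g\preceq_{2\lambda}g'$ implies
\[
Mg\preceq_{\lambda'}g'+C\lambda\delta\quad\text{and}\quad g\preceq_{\lambda'}Mg'+C\lambda\delta,\qquad\lambda'=2(1+C\delta)\lambda .
\]
Split $\phi\preceq_\lambda\psi$ as $\phi\preceq_{2\lambda}\chi\preceq_{2\lambda}\psi$. Since invariant operators preserve relations,
\[
J^n\phi\preceq_{\lambda'}MJ^n\chi+C\lambda\delta,\qquad S_2MS_1\chi\preceq_{\lambda'}S_2S_1\psi+C\lambda\delta .
\]
Insert \eqref{sort} and compose the two relations. As $\delta\le2\eta^4$, this is \eqref{block}.
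\end{proof}

\section{Monotone finite difference methods}\label{FD}

\subsection{General schemes}
Let $\Gamma_h=\dx\,\Z^N$ and let $\mathcal E\subset\Z^N\setminus\{0\}$ be a finite stencil. We approximate $L^\alpha\phi=\tr[a^\alpha D^2\phi]+b^\alpha\cdot D\phi$ by
\[
L_h^\alpha\phi(x)=\sum_{\ell\in\mathcal E}C_h^\alpha(x,\ell)\big(\phi(x+\ell\dx)-\phi(x)\big).
\]
The weights are nonnegative and bounded for each $h$, and we assume that
\begin{equation}\label{cons}
|L^\alpha\phi-L_h^\alpha\phi|\le C(\dx|D^2\phi|_0+\dx^2|D^4\phi|_0).
\end{equation}
This covers Kushner's approximation for diagonally dominant matrices \cite{KD} and the approximation of Bonnans and Zidani \cite{BZ}. The weights need not be regular in $x$.

Let $F_h$ be obtained from $F$ by replacing $L^\alpha$ with $L_h^\alpha$. For $\vartheta\in[0,1]$, consider the scheme
\begin{equation}\label{theta}
\frac{u_h(t)-u_h(t-\dt)}{\dt}=\vartheta F_h[u_h(t)]+(1-\vartheta)F_h[u_h(t-\dt)]
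\end{equation}
under the CFL condition
\begin{equation}\label{CFL}
2(1-\vartheta)\dt\,\sup_{\alpha,x}\sum_\ell C_h^\alpha(x,\ell)\le1 .
\end{equation}

\begin{theorem}\label{fd1}
Assume (A1), \eqref{cons} and \eqref{CFL}, and let $|h|=(\dx^2+\dt)^{1/2}$ be small. Then $|u-u_h|\le C|h|^{1/4}$ in $\G_h$, where $C$ also depends on the constant in \eqref{cons}.
\end{theorem}

\begin{proof}
By \eqref{CFL}, the map $v\mapsto v+(1-\vartheta)\dt F_h[v]$ is monotone. The equation $v-\vartheta\dt F_h[v]=g$ can be written as $v=(1+c)^{-1}(g+cv+\vartheta\dt F_h[v])$. For large $c$ the right-hand side is a monotone strict contraction in $v$. So \eqref{theta} has a unique bounded solution, and (S1) holds.

Taylor's formula and \eqref{cons} give (S2) with $E(h,\eps)=C(\dx+|h|^2\eps^{-2})$. Take $\eps=|h|^{3/4}$ in Theorem~\ref{main}.
\end{proof}

\subsection{Constant diffusion coefficients}
We now write $h=\dx$ and suppose that
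\begin{equation}\label{const}
a^\alpha=\sum_{\ell\in\mathcal E}c_\ell^\alpha\,\ell\otimes\ell,\qquad c^\alpha_\ell\ge0\text{ independent of }x .
\end{equation}
The drifts and payoffs may still depend on $x$. With the drift and payoff frozen at $z$, put
\begin{align*}
\LL_h^{z,\alpha}\phi(x)={}&\sum_\ell c_\ell^\alpha\,\frac{\phi(x+h\ell)-2\phi(x)+\phi(x-h\ell)}{h^2}\\
&+\sum_{j=1}^N\sum_\pm(b_j^\alpha(z))^\pm\,\frac{\phi(x\pm he_j)-\phi(x)}{h}+f^\alpha(z).
\end{align*}
Let $F^z_{1,h}$ be the supremum of these operators over $\A_1$ and $F^z_{2,h}$ the infimum over $\A_2$, and let $F_h[\phi](x)=(F_{1,h}^x+F_{2,h}^x)\phi(x)$. The semidiscrete scheme is
\begin{equation}\label{lines}
\partial_tu_h=F_h[u_h],\qquad u_h(0)=u_0 .
\end{equation}
We regard it as an ordinary differential equation in $\X$. Restricted to $h\Z^N$, it is the usual method of lines. Constants may now depend on $\mathcal E$.

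\begin{theorem}\label{fd2}
Assume (A1) and \eqref{const}, and let $h$ be small.

(a) The solution of \eqref{lines} satisfies $|u-u_h|\le Ch^{1/3}$.

(b) If the vectors $(c^\alpha_\ell)_{\ell\in\mathcal E}$ form a finite set, then
\[
|u-u_h|\le Ch^{1/2}|\log h|^{1/4},
\]
where $C$ also depends on this set.

With an additional term $C\dt^{1/4}$, the same bounds hold for the implicit Euler discretization of \eqref{lines}, and for the explicit one under \eqref{CFL}.
\end{theorem}

Take $\eta=h^{1/3}$ in case (a) and $\eta^4=h^2|\log h|$ in case (b), and let $\tau=\eta^2$. In both cases $h\le\eta^2$. Let $S^z_{i,h}(t)$ be the semigroup generated by $F^z_{i,h}$. What we need is an estimate for one player on one block.

\begin{lemma}\label{one}
Let $\lambda\ge1$, $\osc\phi,\osc\psi\le\lambda$ and $\phi\preceq_\lambda\psi$. Then for $i=1,2$ and all $z$,
\[
S^z_{i,h}(\tau)\phi\preceq_\lambda S_i^z(\tau)\psi+C\lambda\eta^4 .
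\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{fd2}]
For $s$ small compared with $h^2$, the operators $A_i^z=I+sF^z_{i,h}$ are of max-type for $i=1$ and of min-type for $i=2$. They are steps of duration $s$. Indeed, the diffusion jumps do not depend on $z$. The drift jumps have size $h$ and can be coupled so that they differ with probability at most $Cs|z-z'|/h$. Hence $\E|X^z-X^{z'}|^2\le Csh|z-z'|$, and the other bounds in \eqref{step} are clear.

Let $s=\tau/m$. Lemma~\ref{word} gives \eqref{freeze} for $(\hat A_2\hat A_1)^m$ and $(A_2^zA_1^z)^m$, uniformly in $m$. By \eqref{comm}, $(A_2^zA_1^z)^m\le(A_2^z)^m(A_1^z)^m$. All generators are Lipschitz on $\X$, so we can let $m\to\infty$. We obtain \eqref{freeze} with $\PP$ the time $\tau$ flow of \eqref{lines} and $\PP^z=S^z_{2,h}(\tau)S^z_{1,h}(\tau)$.

Two applications of Lemma~\ref{one} give \eqref{block}. By Theorem~\ref{crit}(b), Remark~\ref{sym} and \eqref{uZ}, $|u-u_h|\le C\eta$ at the times $k\tau$.

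Let $g$ be the mollification of $u_0$ at scale $r\le1$, so that $|g-u_0|_0\le Cr$ and $|F_h[g]|_0\le C/r$. The flow is a contraction, so
\[
|u_h(t+s)-u_h(t)|_0\le|u_h(s)-u_0|_0\le C(r+s/r).
\]
With $r=\eta$ this takes care of the intermediate times.

Finally, when started from $g$, each Euler scheme differs from the flow at time $t$ by at most $2\sqrt{t\dt}\,|F_h[g]|_0$. For the implicit scheme this is the Crandall--Liggett estimate \cite{CLi}. For the explicit scheme, whose step is a contraction, it is the nonlinear Chernoff lemma \cite[Chapter I]{Br}. Take $r=\dt^{1/4}$.
\end{proof}

For case (b) of Lemma~\ref{one} we replace the usual mollifier by one with heavy tails. It turns the difference operator into the differential operator exactly.

\begin{lemma}\label{kernel}
Given constants $c_\ell\ge0$, let $L=\sum c_\ell(\ell\cdot D)^2$, and let $L_h$ be its central difference approximation. There are probability measures $\mu,\nu$ on $\R\times\R^N$, even in $x$, such that
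\begin{equation}\label{inter}
(\partial_s-L_h)(\mu*w)=(\partial_s-L)(\nu*w)
\end{equation}
for all smooth $w$ which are bounded together with their derivatives, and
\begin{equation}\label{tail}
(\mu+\nu)\{|s|+|x|^2>r^2\}\le Ch^2/r^2\quad\text{for }r>0 .
\end{equation}
Here $C$ depends on the $c_\ell$ and $\mathcal E$, but not on $h$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{one}]
A change of sign turns $S_2$ into a semigroup of max-type and reverses the relation. So it suffices to treat one maximizing player, with frozen coefficients, in both directions. Let $A$ and $A'$ be the continuous and the discrete semigroup, in either order. We show that $A(\tau)\phi\preceq_\lambda A'(\tau)\psi+C\lambda\eta^4$.

Both semigroups satisfy the hypotheses of Lemma~\ref{reg}, the discrete one as a limit of products of max-type operators. Take $w$ from that lemma for $A'$. By (i) and composition, it is enough to prove
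\begin{equation}\label{claim}
A(\tau)w(0)\le w(\tau)+C\lambda\eta^4 .
\end{equation}
Let $\LL^\alpha$ and $\LL'^\alpha$ denote the affine operators belonging to $A$ and $A'$. By (iii), $w_s\ge\LL'^\alpha w$ almost everywhere, for all $\alpha$. We construct a smooth $\bar w$ such that, for $0\le s\le\tau$ and all $\alpha$,
\begin{equation}\label{barw}
|\bar w-w|\le C\lambda\eta^4,\qquad\bar w_s\ge\LL^\alpha\bar w-C\lambda\eta^2 .
\end{equation}
Then \eqref{claim} follows by comparison.

In case (a), let $\bar w$ be the mollification of $w$ at scale $\eta^2$. Then $\bar w_s\ge\LL'^\alpha\bar w$ and $|(\LL^\alpha-\LL'^\alpha)\bar w|\le C\lambda(h+h^2\eta^{-4})\le C\lambda\eta^2$. This gives \eqref{barw}.

In case (b), put $w(s)=w(0)+C\lambda s$ for $-1\le s\le0$, and make $w$ constant in $s$ for $|s|\ge1$. After a mollification at a negligible scale, $w$ is smooth and has oscillation at most $C\lambda$. It satisfies the derivative bounds in (ii), and
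\[
w_s-\LL'^\alpha w\ge-C\lambda\mathbf 1_{\{|s|\ge1/2\}}.
\]
By interpolation,
\begin{equation}\label{Dw}
|Dw(s,x)-Dw(s',x')|\le C\lambda\min(1,|x-x'|+|s-s'|^{1/2}).
\end{equation}

Let $(\mu_j,\nu_j)$, $1\le j\le p$, be the measures of Lemma~\ref{kernel} for the finitely many weight vectors. If $A$ is the continuous semigroup, exchange the names $\mu_j$ and $\nu_j$. Put $\mu=\mu_1*\dots*\mu_p$ and $\bar w=\mu*w$. Let $\tilde\mu_j$ be the same product with $\mu_j$ replaced by $\nu_j$. All these measures are even in $x$ and satisfy the tail bound \eqref{tail}. Hence
\[
|\bar w-w|\le C\lambda\int\min(1,|s|+|x|^2)\,d\mu\le C\lambda h^2|\log h|=C\lambda\eta^4 .
\]

Suppose $\alpha$ has the $j$th weight vector. By \eqref{inter}, the time derivative and the second order terms in $\bar w_s-\LL^\alpha\bar w$ and in $\tilde\mu_j*(w_s-\LL'^\alpha w)$ agree exactly. So do the constant terms. By \eqref{Dw} and \eqref{tail}, each of the two first order terms is within $C\lambda h$ of $-b^\alpha\cdot Dw$. For $0\le s\le\tau$ we conclude that
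\[
\bar w_s-\LL^\alpha\bar w\ge\tilde\mu_j*(w_s-\LL'^\alpha w)-C\lambda h\ge-C\lambda(h^2+h).
\]
Since $h\le\eta^2$, \eqref{barw} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{kernel}]
Let $\ell_1,\dots,\ell_d$ be the directions with $c_\ell>0$. If there are none, take Dirac masses. Otherwise it suffices to treat $h=1$ and $L=\sum_{j\le d}c_j\partial_j^2$ on $\R\times\R^d$. The general case follows by parabolic rescaling and by pushing the measures forward under $\xi\mapsto\sum\xi_j\ell_j$.

For $Y=(s,\xi)$ put $\|Y\|=(s^2+|\xi|^4)^{1/4}$, which satisfies the triangle inequality. Let $q=d+2$. For $R\ge1$, consider the probability density
\[
\mu(Y)=c_0R^2(R^4+\|Y\|^4)^{-(q+2)/4},
\]
where $c_0$ does not depend on $R$. By homogeneity,
\begin{equation}\label{mub}
|D_\xi^k\mu(Y)|\le CR^2(R+\|Y\|)^{-q-2-k},\qquad k\le4 .
\end{equation}
Taylor's formula gives $(L_1-L)\mu=\sum_j\partial_j^4g_j$, where
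\[
g_j(s,\xi)=\frac{c_j}6\int_{-1}^1\mu(s,\xi+re_j)(1-|r|)^3\,dr
\]
also satisfies \eqref{mub}. The fundamental solution $\Psi$ of $\partial_s-L$ satisfies $|D^k_\xi\Psi(Y)|\le C\|Y\|^{2-q-k}$. Let $\omega=\sum_j\Psi*\partial_j^4g_j$. We claim that, with $C$ independent of $R$,
\begin{equation}\label{om}
|\omega(Y)|\le C\rho^{-q-2},\qquad\rho=R+\|Y\| .
\end{equation}

Fix $Y$. If $\|Y\|>R$, use a smooth cutoff at scale $\|Y\|$ to write $g_j=g'+g''$, with $g'$ supported in $\{\|Y'\|\le\|Y\|/2\}$ and $g''$ vanishing on $\{\|Y'\|\le\|Y\|/4\}$. If $\|Y\|\le R$, put $g'=0$ and $g''=g_j$. Integration by parts gives
\[
|\Psi*\partial_j^4g'(Y)|\le C\rho^{-q-2}\int|g'|\le C\rho^{-q-2}.
\]
By \eqref{mub},
\[
|\Psi*\partial_j^4g''(Y)|\le CR^2\int\|Y-Y'\|^{2-q}(\rho+\|Y'\|)^{-q-6}\,dY'\le CR^2\rho^{-q-4}.
\]
Since $R\le\rho$, this proves \eqref{om}.

It follows that $|\omega|\le CR^{-2}\mu$. Fix $R$ so large that $|\omega|\le\mu$, and put $\nu=\mu-\omega$. The function $\omega$ is even in $\xi$, and $\int\omega(s,\xi)\,d\xi=0$ for each $s$. So $\nu$ is an even probability density with $\nu\le2\mu$, and \eqref{tail} holds. Finally,
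\[
(\partial_s-L)\nu=(\partial_s-L)\mu-(L_1-L)\mu=(\partial_s-L_1)\mu .
\]
As $\mu$ and $\nu$ are integrable, this identity may be convolved with $w$, which gives \eqref{inter}.
\end{proof}

\begin{remark}
The exponent $1/2$ in Theorem~\ref{fd2}(b) cannot be improved. For $u_t=u_x$ and $u_0=\min(|x|,1)$ we have $u_h(t,x)=\E u_0(x+h\Pi)$, where $\Pi$ is a Poisson variable with mean $t/h$. At $x=-t$ the error is of exact order $h^{1/2}$.
\end{remark}

\section{Splitting and piecewise constant controls}\label{Semi}

Both applications use the following standard estimate. Drive the controlled diffusion $X$, started at $x$, and the process $Y$ with coefficients frozen at $y$, started at $y$, by the same controls and the same noise. For $t\le1$, It\^o's formula and Gronwall's lemma give
\begin{equation}\label{euler}
\E|X_t-Y_t|^2\le(1+Ct)|x-y|^2+Ct^2 ,
\end{equation}
and the expected rewards differ by at most $Ct(|x-y|+\sqrt t)$. If $t\le2\eta^2$, these errors are of the size allowed in Lemma~\ref{acc}.

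\subsection{Semidiscrete splitting}
Let $\Theta_i(t)$ be the solution semigroup of the Bellman equation $v_t=F_i(x,Dv,D^2v)$.

\begin{theorem}
Under (A1), for small $\dt$ and $k\dt\le T$,
\[
\big|u(k\dt,\cdot)-(\Theta_2(\dt)\Theta_1(\dt))^ku_0\big|_0\le C\dt^{1/2}.
\]
\end{theorem}

\begin{proof}
Take $\tau=\eta^2=\dt$. Each $\Theta_i(\tau)$ is the value of a control problem. So \eqref{euler} and Lemma~\ref{acc} show that the splitting approximation is within $C\eta$ of $Z_k$, on both sides. Now use \eqref{uZ}.
\end{proof}

\subsection{Piecewise constant controls}
For $\alpha\in\A_1$ and $\beta\in\A_2$, let $X$ solve
\[
dX=(b^\alpha+b^\beta)(X)\,ds+\sigma^\alpha(X)\,dW^1+\sigma^\beta(X)\,dW^2,\qquad X_0=x,
\]
with independent Brownian motions $W^1,W^2$. Define $u_h(0,\cdot)=u_0$ and
\[
u_h(t+\dt,x)=\inf_\beta\sup_\alpha\E\Big[u_h(t,X_{\dt})+\int_0^{\dt}(f^\alpha+f^\beta)(X_s)\,ds\Big].
\]

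\begin{theorem}
Under (A1), for small $\dt$ we have $|u-u_h|\le C\dt^{1/4}$ at all grid times. The same holds if the infimum and the supremum are exchanged.
\end{theorem}

\begin{proof}
Take $\delta=\eta^4=\dt$. With the coefficients frozen at $y$, one step of either scheme is at most
\[
\inf_\beta\sup_\alpha G^{y,\beta}(\delta)G^{y,\alpha}(\delta)\le B^yS_1^y(\delta)=J^y .
\]
So \eqref{euler} and Lemma~\ref{acc} give $u_h(j\delta,\cdot)\le V_j+C\eta$. By Proposition~\ref{VZ} and \eqref{uZ}, $u_h\le u+C\eta$ at the times $k\tau$. Remark~\ref{sym} gives the opposite inequality. The remaining times are covered by the contraction property, since
\[
|u_h(t+s,\cdot)-u_h(t,\cdot)|_0\le|u_h(s,\cdot)-u_0|_0\le C\sqrt s .\qedhere
\]
\end{proof}

\begin{remark}
This is the exponent obtained in \cite{JPR} for a single player, so the second player costs nothing in that bound.
\end{remark}

\end{document}
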